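\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ELL}{E_{\mathrm{LL}}}
\newcommand{\meff}{m_{\mathrm{eff}}}
\newcommand{\hp}{\hat\varphi}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfC}{\mathsf C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\av}[1]{\langle #1\rangle}

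\begin{document}

\title[The Pauli--Fierz model with an arbitrary regularization]{The self-energy of the Pauli--Fierz electron\\ for an arbitrary ultraviolet regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple a spinless non-relativistic electron of bare mass $m$ to the quantized radiation field through an arbitrary form factor $|\hp|\le1$ for which the vector potential has finite vacuum variance. Let $E_0$ be the ground state energy and $\ELL$ the Lieb--Loss product state energy. We prove
$(1-\eps)\ELL-C_\eps\alpha^2m\le E_0\le\ELL$, where $C_\eps$ depends on $\eps$ alone. Product states therefore become exact in whatever way the cutoff $\Lambda$ is removed. The growth law, on the other hand, is not universal. The law $E_0\asymp\Lambda^{12/7}$, known for a sharp cutoff, persists for rapidly decaying form factors, but a uniformly charged ball has $E_0\asymp\Lambda^{16/9}$, and every exponent in $[\frac{12}7,2)$ occurs. We determine the leading constants. For smooth form factors decaying like $|k|^{-\sigma}$, $1<\sigma<3$, we also prove that the effective mass is at least $c\,\Lambda^{6\sigma/(5\sigma-1)}$, so that mass renormalization at fixed charge is impossible. The proofs rest on commutators with nonlinear functions of the electric field.
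\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
In non-relativistic quantum electrodynamics the charge of the electron has to be smeared out \cite{Sp04}. We call $\hp:\R^3\to\mathbb C$ a \emph{form factor} if it is measurable and
\begin{equation}\label{eq:ff}
 \hp(-k)=\overline{\hp(k)},\qquad |\hp|\le1,\qquad \int|\hp(k)|^2|k|^{-1}dk<\infty .
\end{equation}
A point charge would correspond to $\hp=1$. The Hamiltonian of a spinless electron of bare mass $m$ is
\begin{equation}\label{eq:H}
 H=\frac1{2m}\bigl(p+eA_\varphi(x)\bigr)^2+H_{\mathrm f}\quad\text{on }L^2(\R^3)\otimes\mathcal F,\qquad \alpha=\frac{e^2}{4\pi},\quad e>0,
\end{equation}
where $\mathcal F$ is the photon Fock space, $H_{\mathrm f}=\dG(|k|)$, and
\[
 A_\varphi(x)=\sum_{r=1,2}\int\frac{\epsilon_r(k)}{(2\pi)^{3/2}\sqrt{2|k|}}
 \Bigl(\hp(k)\mathrm e^{ik\cdot x}a(k,r)+\overline{\hp(k)}\mathrm e^{-ik\cdot x}a^*(k,r)\Bigr)dk .
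\]
We define $H$ by its quadratic form, without normal ordering. The \emph{self-energy} is $E_0:=\inf\sigma(H)$. The \emph{Lieb--Loss energy} $\ELL\ge E_0$ is the infimum of the energy over normalized product states whose electron factor is real.

For the sharp cutoff $\hp=\mathbf 1_{|k|\le\Lambda}$, Lieb and Loss \cite{LL00} showed that $\ELL\le C\Lambda^{12/7}$, far below the order $\Lambda^2$ of perturbation theory. Futakuchi \cite{Fu1} recently proved that $E_0$ and $\ELL$ are both asymptotic to an explicit multiple of $\alpha^{2/7}\Lambda^{12/7}$. He then showed that the effective mass grows faster than $\Lambda$, which excludes mass renormalization \cite{Fu2}.

A regularization is a choice, so one wants to know which of these statements belong to the theory and which belong to the cutoff. The lower bound in \cite{Fu1} uses that the field is band-limited and that the cutoff is a projection. Even smooth cutoffs are left open there.

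\subsection{Main results}
The exactness of product states belongs to the theory.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $C_\eps<\infty$ such that, for all $m>0$, all $\alpha>0$ and all form factors,
\begin{equation}\label{eq:main}
 (1-\eps)\ELL-C_\eps\,\alpha^2m\ \le\ E_0\ \le\ \ELL .
\end{equation}
\end{theorem}

No smoothness, rotation invariance or scaling form of $\hp$ is assumed. The additive error is a fixed multiple of the Rydberg energy.

\begin{corollary}\label{cor:any}
Fix $m$ and $\alpha$. Along every sequence of form factors with $\hp_n\to1$ almost everywhere, $E_0\to\infty$ and $E_0/\ELL\to1$.
\end{corollary}

The exponent $\frac{12}7$ belongs to the cutoff. For $\frac12\le\vartheta<1$ put
\[
 F_\vartheta:=\inf\Bigl\{\tfrac12\|\nabla\phi\|_2^2+\int|\phi|^{2\vartheta}:\ \phi\in H^1(\R^3),\ \|\phi\|_2=1\Bigr\}.
\]
This number is positive by the Gagliardo--Nirenberg inequality, and it is determined by the best constant in that inequality.

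\begin{theorem}\label{thm:exp}
Let $m=1$, fix $\alpha>0$, and use the form factor $\hp(k/\Lambda)$. Assume one of the following.
\begin{itemize}
\item[(a)] $|\hp(k)|\le C(1+|k|)^{-\sigma}$ for some $\sigma>3$, and $\int|\hp|>0$. Put
\[
 \vartheta=\tfrac12,\qquad\beta=(2\pi)^{-3}\int|\hp(k)|\,dk .
\]
\item[(b)] $|k|^\sigma|\hp(k)|-b(|k|)\to0$ as $|k|\to\infty$, where $1<\sigma<3$ and $b\ge0$ is continuous, periodic (possibly constant) and not identically zero. With $\mathrm B$ the beta function and a bar for the mean value, put
\[
 \vartheta=\frac2{1+\sigma},\qquad\beta=\frac{\overline{b^{2\vartheta}}}{16\pi^2}\,\mathrm B\bigl(1-\vartheta,\vartheta-\tfrac12\bigr).
\]
\end{itemize}
Then, as $\Lambda\to\infty$,
\begin{equation}\label{eq:exp}
 E_0=(1+o(1))\,F_\vartheta\,\bigl(\beta\,(4\pi\alpha)^\vartheta\bigr)^{\frac2{5-3\vartheta}}\,\Lambda^{\frac{8-4\vartheta}{5-3\vartheta}} .
\end{equation}
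\end{theorem}

In case (a) the exponent is $\frac{12}7$. This case contains the fixed coupling result of \cite{Fu1} and confirms the coefficient proposed for smooth cutoffs in \cite[Section~9.2]{Fu1}. In case (b) the exponent is $8\sigma/(5\sigma-1)$, which takes every value in $(\frac{12}7,2)$. For a uniformly charged ball, $\hp(k)=3(\sin|k|-|k|\cos|k|)/|k|^3$, we have $\sigma=2$ and $b=3|\cos|$, so
\[
 E_0\sim\mathrm{const}\cdot\alpha^{4/9}\Lambda^{16/9}.
\]
The Yukawa distribution, $\hp(k)=(1+k^2)^{-1}$, obeys the same law with another constant.

Since the self-energy depends so strongly on the regularization, one might hope that a softer one makes the mass renormalizable. We show that the power law tails of case (b), when smooth, do not. Let $E(P)$ be the ground state energy at total momentum $P$, and define the effective mass by
\[
 \frac1{2\meff}:=\limsup_{P\to0}\frac{E(P)-E(0)}{|P|^2}.
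\]

\begin{theorem}\label{thm:mass}
Let $1<\sigma<3$, and let $\hp$ be a smooth real form factor with
\begin{equation}\label{eq:symbol}
 \hp(k)\ge c(1+|k|)^{-\sigma},\qquad|\partial^\gamma\hp(k)|\le C_\gamma(1+|k|)^{-\sigma-|\gamma|}\quad\text{for all }\gamma .
\end{equation}
Let $m=1$, fix $\alpha>0$, and use the form factor $\hp(k/\Lambda)$. Then for all large $\Lambda$ and all $P$,
\[
 E(P)-E(0)\le C\,\Lambda^{-\frac{6\sigma}{5\sigma-1}}|P|^2 .
\]
In particular $\meff\ge c\,\Lambda^{6\sigma/(5\sigma-1)}$.
\end{theorem}

The exponent exceeds $1$. It is three quarters of the exponent of the self-energy, and equals $\frac43$ for the Yukawa distribution. By scaling, $\meff=m\,h(\Lambda/m)$ for a function $h\ge1$, and Theorem~\ref{thm:mass} gives $\inf_{\lambda>0}h(\lambda)/\lambda>0$. Hence, for these form factors and fixed $\alpha$, every bare mass yields $\meff\ge c\Lambda$. The cutoff cannot be removed at a fixed physical mass.

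\subsection{Background}
Product states were introduced into this problem in \cite{LL00}. Bach and Hach \cite{BH22} related $\ELL$ for the sharp cutoff to the functional defining $F_{1/2}$, whose minimum is given by the sharp Nash inequality \cite{CL93}. Hiroshima and Spohn \cite{HS05} asked for the growth of $h$, and Lieb and Loss \cite{LL02} anticipated an obstruction to renormalizing the curvature mass. For the sharp cutoff, \cite{Fu2} proves $h(\lambda)\ge\lambda^{8/7-\eps}$. All these works treat a sharp cutoff.

Theorem~\ref{thm:main} is a counterpart of the validity of Pekar's ansatz for the strongly coupled polaron \cite{DV83,LT97}. Its proof returns to the commutator of the kinetic momentum with the electric field, which Lieb and Loss used, following \cite{LY58}, for their lower bound of order $\Lambda^{3/2}$. They already observed that transversality makes this commutator simple, and they used a nonlinear commutator for the model without the $p\cdot A$ term. What we add is a test field for which the method loses nothing to leading order.

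Three further ingredients are borrowed. Localization in finitely many field observables is familiar from the polaron \cite{BS22}. Our averaging lemma is a corrector argument from homogenization theory \cite{JKO}. For the mass we use the photon localization of \cite{GLL01}, and the idea of \cite{Fu2} to boost the ground state with a position read off from the photon cloud.

\subsection{Scope}
Spin and external potentials are not considered. We give no useful bound on $C_\eps$. Theorem~\ref{thm:mass} is a lower bound on the mass. We expect its exponent to be exact, but we do not prove a matching upper bound. It does not cover oscillating form factors, such as that of the ball, or those of case (a).

\subsection{Organization}
Section~\ref{sec:strategy} is informal. Sections~\ref{sec:model} and~\ref{sec:tools} contain the setting and the tools. The three theorems are proved in Sections~\ref{sec:proof}, \ref{sec:exp} and~\ref{sec:mass}, and Section~\ref{sec:remarks} collects remarks.

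\section{Strategy of the proof and heuristics}\label{sec:strategy}

\subsection{The product state computation}
An electron with real wave function $\phi$ adds a stiffness $V=e^2\phi^2/m$ to the field. For constant $V$ the zero-point energy per volume rises by
\[
 (2\pi)^{-3}\int\Bigl(\sqrt{k^2+|\hp(k)|^2V}-|k|\Bigr)dk .
\]
For integrable $\hp$ this grows like $V^{1/2}$. If $|\hp|\approx|k|^{-\sigma}$ with $1<\sigma<3$, the integral is dominated by $|k|\approx V^{1/(2+2\sigma)}$, far above the nominal cutoff, and it grows like $V^{2/(1+\sigma)}$. Balancing this against the kinetic energy gives \eqref{eq:exp}.

\subsection{The obstacle in the lower bound}
If the vector potential is diagonalized, one has to bound a magnetic Laplacian from below. The electron can avoid a concentrated magnetic field, and a general form factor allows concentration on all scales. We diagonalize the electric field $\Pi$ instead. The covariant gradient $D$ is then a real derivation, and every real vector field $Z(x,\Pi)$ gives
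\[
 \|D\Psi\|^2\ge\av{D\cdot Z-|Z|^2}.
\]
The Gaussian ground state for a stiffness $V$ supplies a natural choice $Z=\sfa$, linear in $\Pi$. It produces the term $-\frac12|\sfa(x)|^2$ at the position of the electron, while the field energy contains $+\frac12\int V|\sfa|^2$. These should cancel if $V$ is the electron density.

\subsection{The three steps}
First we truncate $\sfa$ pointwise and project it back onto divergence-free fields. The result is bounded in every $L^p$, $p<\infty$, uniformly in the form factor. Second, a corrector replaces functions of the electron position by their local averages. Third, we localize the field so that these averages are nearly constant, for all $V$ in a finite family at once. Only then do we choose $V$, close to the electron density of the localized state, and the cancellation takes place.

For the mass, the same commutator shows that the electric field is large around the electron. Removing distant photons shows that it is large nowhere else. The centre of this region is a position variable on which the Hamiltonian acts very weakly.

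\section{The model and the comparison functional}\label{sec:model}

\subsection{Scaling}
Let $\mathfrak h$ be the space of real divergence-free fields in $L^2(\R^3;\R^3)$, and $\PP$ the projection onto it. The one-photon space is the complexification of $\mathfrak h$. Functions of $k$ act as Fourier multipliers. Given $\hbar>0$ and even functions $\chi\ge0$, $\omega>0$, set
\[
 A=\Bigl(\frac\hbar{2\omega}\Bigr)^{1/2}(a+a^*),\qquad\Pi=i\Bigl(\frac\omega{2\hbar}\Bigr)^{1/2}(a-a^*),\qquad H_0=\hbar\,\dG(\omega),
\]
\begin{equation}\label{eq:K}
 K=\tfrac12\bigl(p+(\chi A)(x)\bigr)^2+H_0 .
\end{equation}
Thus $[iA(f),\Pi(g)]=\langle f,g\rangle$, and $H_0$ is the normal ordered form of $\frac12\|\omega A\|^2+\frac12\hbar^2\|\Pi\|^2$. A dilation by $R$ and a change of the phases of the photon modes show that, for any $R,v>0$, the operator $mR^2H$ is unitarily equivalent to $K$ with
\begin{equation}\label{eq:scaling}
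 \chi(k)=v\,|\hp(k/R)|,\qquad\hbar=\frac{e\sqrt{mR}}v,\qquad\omega(k)=\frac{v\sqrt{mR}}e\,|k| .
\end{equation}
The equivalence preserves product states and multiplies momenta by $R$.

\subsection{The electric representation}
We represent the commuting operators $\Pi(f)$ by multiplication. A normalized state $\Psi$ then defines a probability measure for $(x,\Pi)$, and $\av\cdot$ denotes expectations in $\Psi$. Put
\[
 \sfd_x:=i(\chi A)(x),\qquad D:=\nabla_x+\sfd_x,
\]
so that the first term of $K$ has the form $\frac12\|D\Psi\|^2$. The components of $\sfd_x$ are skew-symmetric. Their commutators with a function $\zeta(\Pi)$ are the derivatives of $\zeta$ in the directions $\chi\PP\delta_x\mathbf e_j$, which we write as $\sfd_x\zeta$. For a real Lipschitz function $\zeta(x,\Pi)$ let
\[
 \cQ(\zeta):=\tfrac12|\nabla_x\zeta+\sfd_x\zeta|^2+\tfrac12\|\omega\nabla_\Pi\zeta\|^2 .
\]
For bounded $\zeta$ we have the localization identity
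\begin{equation}\label{eq:IMS}
 \langle\zeta\Psi,K\zeta\Psi\rangle=\operatorname{Re}\langle\zeta^2\Psi,K\Psi\rangle+\av{\cQ(\zeta)} .
\end{equation}

\subsection{The field energy in a fixed density}
For $0\le V\in L^1(\R^3)$ let
\[
 \Phi(V):=\inf\sigma\Bigl(H_0+\tfrac12\int V|\chi A|^2\Bigr).
\]
The term linear in $A$ vanishes for a real electron factor, so the Lieb--Loss energy of $K$ is
\begin{equation}\label{eq:ELL}
 \ELL(K)=\inf\bigl\{\tfrac12\|\nabla\phi\|^2+\Phi(\phi^2):\ \phi\ge0,\ \|\phi\|=1\bigr\}.
\end{equation}
With $\Omega:=(\omega^2+\chi\PP V\chi)^{1/2}$ on $\mathfrak h$ and $\mathsf G_\nu:=\chi^2\PP/(\nu^2+\omega^2)$, the diagonalization of a quadratic Hamiltonian gives
\begin{equation}\label{eq:Phi}
 \Phi(V)=\frac\hbar2\Tr(\Omega-\omega)=\frac\hbar{2\pi}\int_0^\infty\Tr\log\bigl(1+V^{1/2}\mathsf G_\nu V^{1/2}\bigr)\,d\nu .
\end{equation}
By its definition, $\Phi$ is increasing, concave and translation invariant in $V$, and $\Phi(0)=0$. By \eqref{eq:Phi} it is increasing and subadditive in $\chi^2$, and
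\begin{equation}\label{eq:crude}
 \Phi(V)\le\frac\hbar{2(2\pi)^3}\int\frac{\chi^2}\omega\,dk\int V,\qquad
 \Phi(V)\le\frac\hbar2\bigl\|V^{1/2}\chi\PP\bigr\|_{\mathfrak S_1}.
\end{equation}

In the rest of this section $0\le\chi\le1$, and $\chi$ is supported in an annulus $\{k_1\le|k|\le k_2\}$ with $k_1>0$. We discard the uncoupled modes outside the annulus. No constant will depend on $k_1$ or $k_2$. For bounded $V\in L^1$ define
\[
 \sfa:=\hbar\chi\Omega^{-1}\Pi,\qquad\sfC:=\frac\hbar2\chi\Omega^{-1}\chi,\qquad q(x):=\tr\sfC(x,x).
\]
The field $\sfa$ is smooth and divergence-free, and $\sfd_{x,j}\sfa(y)=2\sfC(y,x)\mathbf e_j$. We can write $\sfC(y,x)=\sum_nc_n(y)c_n(x)^{\mathsf T}$ with $c_n\in\mathfrak h$, so that $\sum_n|c_n|^2=q$. The function $q$ is the variance of $\chi A$ in the ground state defining $\Phi(V)$. Hence $\int Vq\le2\Phi(V)$.

\begin{lemma}\label{lem:field}
\begin{itemize}
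\item[(a)] $H_0\ge\Phi(V)-\int Vq+\frac12\int V|\sfa|^2$.
\item[(b)] $\Phi((u*g)^2)\le\Phi(u^2)$ for $0\le u\in L^2$ and every bounded probability density $g$.
\item[(c)] If $V>0$, then $\langle f,\sfC f\rangle\le\frac\hbar2\int V^{-1/2}|f|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mathsf b=iA+\hbar\Omega^{-1}\Pi$, which annihilates the ground state just mentioned. Then
\[
 \av{H_0+\tfrac12\textstyle\int V|\chi A|^2}-\Phi(V)=\tfrac12\|\Omega\mathsf b\Psi\|^2\ge\tfrac12\|V^{1/2}\chi\mathsf b\Psi\|^2 .
\]
The right side equals $\frac12\int V\av{|\chi A|^2+|\sfa|^2-2q}$.

(b) Let $V=u_1^2$ and $u_2\in L^2$. Expanding $\|(u_2(y)\sfd_y+u_1(y)\sfa(y))\Psi\|^2\ge0$ gives $\frac12u_2^2|\chi A|^2+\frac12u_1^2|\sfa|^2\ge u_1u_2q$. Together with (a),
\[
 \Phi(u_2^2)\ge\Phi(u_1^2)+\int u_1(u_2-u_1)q .
\]
Take $u_1=u*g$ and $u_2=u(\cdot-z)$, and integrate against $g(z)\,dz$.

(c) Since $\chi\le1$, we have $\Omega^2\ge(\chi\PP V^{1/2}\chi)^2$ and therefore $\Omega\ge\chi\PP V^{1/2}\chi$. Now use
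$\langle\chi f,\Omega^{-1}\chi f\rangle=\sup_{h\in\mathfrak h}\bigl(2\langle f,\chi h\rangle-\langle h,\Omega h\rangle\bigr)$.
\end{proof}

The next lemma is the source of the uniformity in $\chi$. Put $V_0(x):=\mathrm e^{-|x|}$.

\begin{lemma}\label{lem:q}
Suppose that $\ELL(K)=1$ and $V\ge\delta V_0$ with $0<\delta\le1$. Then, with an absolute constant $C$,
\[
 q(x)\le C\delta^{-1/2}\mathrm e^{|x|/2},\qquad\delta\int V_0\,q\le C\delta^{1/2}.
\]
\end{lemma}

\begin{proof}
We first show $\Phi(V_0)\le C$. Take $\phi$ in \eqref{eq:ELL} with energy at most $2$. Let $u=\phi*g$, where $g$ is the probability density proportional to $\mathrm e^{-|x|/r_0}$. Since $\|\nabla\phi\|\le2$, a small absolute $r_0$ gives $\|u\|^2\ge\frac12$. By Lemma~\ref{lem:field}(b), $\Phi(u^2)\le2$.

We have $u(x)\ge\mathrm e^{-|y|/r_0}u(x-y)$, so $u^2\ge c\,u^2*\mathbf 1_B$, where $B$ is the unit ball. The right side is an average of translates of $c\|u\|^2\mathbf 1_B$. Concavity gives $\Phi(\frac c2\mathbf 1_B)\le2$, and then $\Phi(\mathbf 1_B)\le C$, because $\Phi(tV)\le t\Phi(V)$ for $t\ge1$. Finally $V_0^{1/2}\le C\,\mathbf 1_B*g'$ for the probability density $g'$ proportional to $\mathrm e^{-|x|/2}$. Another use of Lemma~\ref{lem:field}(b) gives $\Phi(V_0)\le C$.

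Let $q_0$ be the function $q$ belonging to $V_0$. Then $\int V_0q_0\le C$. If $V'\le tV''$ with $t\ge1$, operator monotonicity shows that the function $q$ of $V''$ is at most $t^{1/2}$ times that of $V'$. From $V_0(\cdot+y)\le\mathrm e^{|y|}V_0$ we get $q_0(x)\le\mathrm e^{|y|/2}q_0(x+y)$. Averaging over $|x+y|\le1$ gives $q_0(x)\le C\mathrm e^{|x|/2}$. For the same reason $q\le\delta^{-1/2}q_0$.
\end{proof}

\section{Localization, commutators and averaging}\label{sec:tools}

The lemmas of this section hold for every $K$. Their test functions will be either bounded and Lipschitz, or dominated, together with the derivatives that occur, by a local Sobolev norm of a band-limited field. Such norms are $H_0^{1/2}$-bounded. The identities below therefore extend from smooth cylinder functions to the form domain of $K$.

\begin{lemma}[Localization]\label{lem:loc}
Let $\Psi$ be normalized. In each case below there is a normalized multiple $\zeta\Psi$, with $\zeta$ a function of $(x,\Pi)$, which has the stated property.
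\begin{itemize}
\item[(a)] The electron is supported in a ball of radius $M$, and the energy is at most $\av K+CM^{-2}$.
\item[(b)] Given functions $y_1,\dots,y_n$ with $\cQ(y_i)\le\gamma$ on the support of $\Psi$, each $y_i$ varies by at most $\eta$ on the support of $\zeta\Psi$, and the energy is at most $\av K+Cn\gamma\eta^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Sum \eqref{eq:IMS} over a partition with $\sum\zeta_j^2=1$, and keep a piece whose energy does not exceed the average. For (a) use a partition in $x$ on the scale $M$. For (b) use the product of partitions in the variables $y_i$ on the scale $\eta$. The costs of the factors add up.
\end{proof}

\begin{lemma}[Commutators]\label{lem:comm}
For real vector fields $Z(x,\Pi)$ and $h(x,\Pi)$,
\begin{align}
 \|D\Psi\|^2&\ge\av{\Div Z+\sfd_x\cdot Z-|Z|^2},\label{eq:comm}\\
 |\av{\Div h}|&\le2\|h\|_\infty\|D\Psi\|+\|\sfd_x\cdot h\|_\infty .\label{eq:div}
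\end{align}
The suprema need only be taken over the support of $\Psi$.
\end{lemma}

\begin{proof}
As $D$ is skew-symmetric, $2\operatorname{Re}\langle D\Psi,h\Psi\rangle=-\av{\Div h+\sfd_x\cdot h}$. This gives \eqref{eq:div}. With $h=Z$ it turns $\|(D+Z)\Psi\|^2\ge0$ into \eqref{eq:comm}.
\end{proof}

Fix a smooth radial probability density $g$ supported in the unit ball, and let $g_r=r^{-3}g(\cdot/r)$. For a function $f(y,\Pi)$ put $\|f\|_*:=\sup_{z,\Pi}\|f(\cdot,\Pi)\|_{L^6(B(z,1))}$.

\begin{lemma}[Averaging]\label{lem:av}
For $0<r\le1$,
\[
 \bigl|\av{f(x,\Pi)-(g_r*f)(x,\Pi)}\bigr|\le Cr^{1/2}\Bigl(\|f\|_*\|D\Psi\|+\sup_x\|\sfd_xf\|_*\Bigr),
\]
where the supremum runs over the support of the electron.
\end{lemma}

\begin{proof}
By Newton's theorem, $\mathsf k:=\nabla\Delta^{-1}(\delta-g_r)$ is supported in $B(0,r)$ and satisfies $|\mathsf k(y)|\le|y|^{-2}$. So $\|\mathsf k\|_{6/5}\le Cr^{1/2}$. Apply \eqref{eq:div} and H\"older's inequality to $h=\mathsf k*f$, for which $\Div h=f-g_r*f$.
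\end{proof}

\section{Proof of the lower bound}\label{sec:proof}

\begin{proposition}\label{prop:main}
For every $\eps>0$ there is $\hbar_\eps>0$ with the following property. If $0\le\chi\le1$ is supported in an annulus, $\ELL(K)=1$ and $\hbar\le\hbar_\eps$, then $\inf\sigma(K)\ge1-\eps$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given the proposition]
Suppose first that $\hp$ is supported in an annulus. We may assume $\ELL>0$. In \eqref{eq:scaling} choose $v=1$ and $R=(m\ELL)^{-1/2}$. Then $\ELL(K)=1$ and $\hbar^4=e^4m/\ELL$. If $\hbar\le\hbar_\eps$, the proposition gives $E_0\ge(1-\eps)\ELL$. Otherwise $\ELL\le e^4m\hbar_\eps^{-4}$, and \eqref{eq:main} follows from $E_0\ge0$.

For general $\hp$, let $\hp_n$ be its restriction to $\{1/n\le|k|\le n\}$. The energy of each fixed trial state converges, so $\limsup E_0(\hp_n)\le E_0(\hp)$. Subadditivity and the first bound in \eqref{eq:crude} give $\ELL(\hp_n)\to\ELL(\hp)$. Now pass to the limit in \eqref{eq:main}.
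\end{proof}

We turn to the proof of Proposition~\ref{prop:main}. It uses large parameters $M,T$ and small parameters $\delta,r,\eta,s$. They are chosen in the order
\[
 M,\ \delta,\ T,\ r,\ \eta,\ s,
\]
and $\hbar$ is sent to zero last. Constants $C$ are absolute. Constants $C_1$ may depend on $M$ and $\delta$, constants $C_2$ also on $T$, and constants $C_3$ also on $r$. We write $o(1)$ for a quantity that tends to zero with $\hbar$ when all six parameters are fixed, uniformly in $\chi$ and $\omega$. Let $B_t:=B(0,t)$.

\subsection{The test fields}
The functions $\varrho*g_r$, with $\varrho$ a probability density on $B_M$, form a precompact subset of $C^1$. Choose a finite $\eta$-dense subset $\mathcal N$ of it. This choice does not involve $\chi$, $\omega$ or $\hbar$. To each $\mu\in\mathcal N$ we attach
\[
 V:=\mu+\delta V_0
\]
and the corresponding $\sfa$, $\sfC$, $q$ and $c_n$.

Let $0\le w\le1$ be smooth, equal to $1$ on $B_{M+1}$ and supported in $B_{M+2}$. By Lemmas~\ref{lem:q} and~\ref{lem:field}(c),
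\begin{equation}\label{eq:Cbounds}
 q\le C_1\text{ on }B_{M+2},\qquad\int Vq\le C_1,\qquad\|w\sfC w\|\le C_1\hbar .
\end{equation}
For $x\in B_M$, the Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:Ckernel}
 \|w\sfC(\cdot,x)\|_\infty\le C_1,\qquad\|w\sfC(\cdot,x)\|_2\le C_1\hbar^{1/2}.
\end{equation}

Choose a smooth map $\tau:\R^3\to\R^3$ with
\[
 \tau(z)=z\ \text{ for }|z|\le T,\qquad|\tau(z)|\le\min(|z|,2T),\qquad|\tau'|+|\tau''|\le C .
\]
Let $0\le\varsigma\le1$ be smooth and radial, equal to $1$ on $B_1$ and supported in $B_2$. Put $\PP_s:=(1-\varsigma(sk))\PP$. This is a contraction on $L^2$. By Mikhlin's theorem it is bounded on $L^p$ for $1<p<\infty$, uniformly in $s$. By the Marcinkiewicz--Zygmund theorem the same is true on $L^p(\ell^2)$; see \cite{Gr14} for both results. Our test field is
\[
 Z:=\PP_s\bigl[w\,\tau(\sfa)\bigr],\qquad\Div Z=0 .
\]
It produces the potential
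\begin{equation}\label{eq:f}
 f:=\mathbf 1_{B_{M+1}}\cdot\tfrac12\bigl(\sfd_x\cdot Z-|Z|^2\bigr)
 =\mathbf 1_{B_{M+1}}\Bigl(\sum_nc_n\cdot\PP_s\bigl[w\,\tau'(\sfa)c_n\bigr]-\tfrac12|Z|^2\Bigr).
\end{equation}

The sum in \eqref{eq:f} is at most $q^{1/2}(\sum_n|\PP_s[w\tau'(\sfa)c_n]|^2)^{1/2}$ in modulus. The $L^6(\ell^2)$ bound for $\PP_s$, the $L^{12}$ bound and \eqref{eq:Cbounds} therefore give, for every $\Pi$,
\begin{equation}\label{eq:fbound}
 \|f\|_6\le C_2 .
\end{equation}
Under a variation $\dot\sfa$ of $\sfa$, the variation of $f$ on $B_{M+1}$ is
\[
 \dot f=\sum_nc_n\cdot\PP_s\bigl[w\,\tau''(\sfa)(\dot\sfa,c_n)\bigr]-Z\cdot\PP_s\bigl[w\,\tau'(\sfa)\dot\sfa\bigr].
\]
The same bounds give
\begin{equation}\label{eq:fdot}
 \|\dot f\|_6\le C_2\|w\dot\sfa\|_{12},\qquad\|\dot f\|_1\le C_2\|w\dot\sfa\|_2 .
\end{equation}

We use \eqref{eq:fdot} for two kinds of variations. The derivative $\sfd_{x,j}$ corresponds to $\dot\sfa=2\sfC(\cdot,x)\mathbf e_j$. By \eqref{eq:Ckernel} and interpolation,
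\begin{equation}\label{eq:dxf}
 \sup_{x\in B_M}\|\sfd_xf\|_6=o(1).
\end{equation}
A variation $\omega h$ of $\Pi$, with $h\in\mathfrak h$, corresponds to $\dot\sfa=\hbar\chi\Omega^{-1}\omega h$, whose norm is at most $\hbar\|h\|$. Consequently, for every fixed $z$,
\begin{equation}\label{eq:Qf}
 \cQ\bigl((g_r*f)(z,\cdot)\bigr)=o(1)\qquad\text{uniformly in }\Pi\text{ and }x\in B_M .
\end{equation}

\subsection{The choice of the state and of the density}
Start with an almost minimizing state. By Lemma~\ref{lem:loc}(a) and translation invariance we may confine the electron to $B_M$. Apply Lemma~\ref{lem:loc}(b) to the functions $(g_r*f)(z,\cdot)$, where $\mu$ runs through $\mathcal N$ and $z$ runs through a finite $\eta$-net of $B_M$. The number of these functions does not depend on $\hbar$. By \eqref{eq:Qf} we obtain a normalized $\Psi$ with
\begin{equation}\label{eq:state}
 \av K\le\inf\sigma(K)+CM^{-2}+o(1)\le2 .
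\end{equation}
In particular $\|D\Psi\|\le2$. By \eqref{eq:fbound}, $g_r*f$ is $C_3$-Lipschitz in $z$. So for \emph{every} $\mu\in\mathcal N$ there is a function $\bar F(z)$ such that, on the support of $\Psi$,
\begin{equation}\label{eq:pinned}
 |(g_r*f)(z,\Pi)-\bar F(z)|\le C_3\eta\qquad\text{for all }z\in B_M .
\end{equation}

Now let $\varrho$ be the density of $x$ in the state $\Psi$, and fix $\mu\in\mathcal N$ with
\begin{equation}\label{eq:mu}
 \|\varrho*g_r-\mu\|_{C^1}\le\eta .
\end{equation}
From here on all objects belong to this $\mu$. Put $G:=-\frac12\,g_r*(\nabla V/V)$, so that $|G|+|\nabla G|\le C_3$. Inequality \eqref{eq:comm}, applied to $Z+G$, reads
\begin{equation}\label{eq:electron}
 \tfrac12\|D\Psi\|^2\ge\av f+\tfrac12\int\varrho\,(\Div G-|G|^2)-\av{G\cdot Z}.
\end{equation}

\subsection{The three terms}
\emph{The potential.} Lemma~\ref{lem:av}, with \eqref{eq:fbound} and \eqref{eq:dxf}, gives $\av f\ge\av{g_r*f}-C_2r^{1/2}-o(1)$. By \eqref{eq:pinned}, both $\av{g_r*f}$ and $\av{\int(\varrho*g_r)f}$ are within $C_3\eta$ of $\int\varrho\bar F$. Using \eqref{eq:mu} we obtain
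\begin{equation}\label{eq:pot1}
 \av f\ge\Bigl\langle\int\mu f\Bigr\rangle-C_2r^{1/2}-C_3\eta-o(1).
\end{equation}

We estimate $\int\mu f$ for fixed $\Pi$. The sum in \eqref{eq:f} contributes $\sum_n\langle\PP_s(\mu c_n),w\tau'(\sfa)c_n\rangle$. Since $\Div c_n=0$,
\[
 \PP_s(\mu c_n)-\mu c_n=-\varsigma(sk)\,\mu c_n-(1-\varsigma(sk))\nabla\Delta^{-1}(\nabla\mu\cdot c_n).
\]
We sum the squared $L^2$ norms over $n$. The first term gives $\Tr[\varsigma(sk)\mu\sfC\mu\varsigma(sk)]\le C_3\hbar s^{-3}=o(1)$, by \eqref{eq:Cbounds}. The second gives at most $s^2\int|\nabla\mu|^2q\le C_3s^2$. So, up to an error $C_3s+o(1)$, the contribution is
\[
 \int\mu\sum_nc_n\cdot\tau'(\sfa)c_n\ \ge\ \int\mu q-C\int\mu q\,\mathbf 1_{|\sfa|>T}\ \ge\ \int\mu q-\frac{C_1}{T^2}\int V|\sfa|^2 .
\]

For the term $|Z|^2$, note that $V^{1/2}$ is $C_3$-Lipschitz. The part of $\PP_s$ at frequencies $|k|\approx2^j$ has a kernel whose first absolute moment is at most $C2^{-j}$. Summing over $2^j\gtrsim1/s$ gives $\|[V^{1/2},\PP_s]\|\le C_3s$. Hence
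\[
 \int\mu|Z|^2\le\int V|Z|^2\le\int V|w\tau(\sfa)|^2+C_3s\le\int V|\sfa|^2+C_3s .
\]
Lemma~\ref{lem:field}(a), \eqref{eq:Cbounds} and \eqref{eq:state} show that $\av{\int V|\sfa|^2}\le C_1$. Thus \eqref{eq:pot1} becomes
\begin{equation}\label{eq:pot2}
 \av f\ge\int\mu q-\frac12\Bigl\langle\int V|\sfa|^2\Bigr\rangle-\frac{C_1}{T^2}-C_2r^{1/2}-C_3(\eta+s)-o(1).
\end{equation}

\emph{The kinetic term.} Integration by parts, Jensen's inequality and \eqref{eq:mu} give
\[
 \int\varrho\,(\Div G-|G|^2)\ge\frac12\int\frac{\nabla\mu\cdot\nabla V}V-\frac14\int\frac{\mu|\nabla V|^2}{V^2}-C_3\eta .
\]
Insert $\mu=V-\delta V_0\le V$. Since $|\nabla V_0|=V_0$ and $\delta V_0\le V$, we have $\delta\int|\nabla V_0||\nabla V|/V\le C\delta^{1/2}\|\nabla V^{1/2}\|$. Therefore
\begin{equation}\label{eq:kin}
 \tfrac12\int\varrho\,(\Div G-|G|^2)\ge\tfrac12(1-\delta^{1/2})\|\nabla V^{1/2}\|^2-C\delta^{1/2}-C_3\eta .
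\end{equation}

\emph{The cross term.} Let $Y_{ij}:=\partial_i\Delta^{-1}Z_j$. The kernel of $\nabla\Delta^{-1}\PP_s$ has $L^1$ norm $Cs$. So $|Y|\le C_2s$, and $|\sfd_xY|\le C_1s$ for $x\in B_M$ by \eqref{eq:Ckernel}. We have
$G\cdot Z=\sum_{i,j}\bigl(\partial_i(Y_{ij}G_j)-Y_{ij}\partial_iG_j\bigr)$, and \eqref{eq:div} yields
\begin{equation}\label{eq:cross}
 |\av{G\cdot Z}|\le C_3s .
\end{equation}

\subsection{Conclusion}
Insert \eqref{eq:pot2}, \eqref{eq:kin} and \eqref{eq:cross} into \eqref{eq:electron}, and add Lemma~\ref{lem:field}(a). The two terms $\av{\int V|\sfa|^2}$ cancel. By Lemma~\ref{lem:q}, $\int(V-\mu)q\le C\delta^{1/2}$. Since $\int V\ge1$ and $\Phi$ is increasing, \eqref{eq:ELL} gives $\frac12\|\nabla V^{1/2}\|^2+\Phi(V)\ge1$. With \eqref{eq:state} we arrive at
\[
 \inf\sigma(K)\ge1-CM^{-2}-C\delta^{1/2}-C_1T^{-2}-C_2r^{1/2}-C_3(\eta+s)-o(1).
\]
Choosing the parameters in the stated order proves Proposition~\ref{prop:main}. \qed

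\section{The growth of the self-energy}\label{sec:exp}

By Theorem~\ref{thm:main} it remains to compute $\ELL$. Let $m=1$, and apply \eqref{eq:scaling} to $\hp(k/\Lambda)$ with the following choices, in which $\xi:=k/\kappa$:
\begin{equation}\label{eq:units}
\begin{aligned}
 &\text{(a)}&&\kappa=\Lambda^{1/7},&&R=\kappa^{-6},&&v=e:&&\chi=e|\hp(\xi)|,&&\omega=\kappa^{-2}|\xi|;\\
 &\text{(b)}&&\kappa=\Lambda^{\sigma/(5\sigma-1)},&&R=\kappa^{-4},&&v=e\kappa:&&\chi=e\,t^\sigma|\hp(t\xi)|,&&\omega=|\xi| .
\end{aligned}
\end{equation}
Here $t=\kappa^{1/\sigma}$. In both cases $\hbar=\kappa^{-3}$, and $R^{-2}$ is the power of $\Lambda$ in \eqref{eq:exp}. Constants in this section may depend on $e$ and $\hp$.

\begin{lemma}\label{lem:szego}
Let $\Lambda\to\infty$. If $0\le u\in C_c^\infty$, then $\Phi(u^2)\to\beta e^{2\vartheta}\int u^{2\vartheta}$. If $0\le u_\Lambda\to u$ in $L^2$, then $\liminf\Phi(u_\Lambda^2)\ge\beta e^{2\vartheta}\int u^{2\vartheta}$.
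\end{lemma}

\begin{proof}
\emph{Step 1 (a truncated functional).} Let $\Phi'\le\Phi$ be obtained from \eqref{eq:Phi} by restricting $\chi$ to $2^{-J}\le|\xi|\le2^J$ and the integral to $\nu\ge\nu_0$. The restricted multiplier $\mathsf S=\mathsf G_\nu^{1/2}$ is bounded uniformly in $\Lambda$ and $\nu\ge\nu_0$. For $u\in C_c^\infty$ and fixed $\nu$ we have $\|u\mathsf S\|_{\mathfrak S_2}^2=O(\kappa^3)$ and
\[
 \|[u,\mathsf S]\|_{\mathfrak S_2}^2=C\iint|\hat u(h)|^2\,|\mathsf S(k+h)-\mathsf S(k)|^2\,dk\,dh=o(\kappa^3).
\]
In case (a) the last bound is the continuity of translations in $L^2$. In case (b) it holds because a shift of $k$ by $h$ moves the argument of $b$ by at most $|h|t^{1-\sigma}\to0$.

Commuting the factors, we find $\Tr(u\mathsf S^2u)^n=\Tr\,u^{2n}\mathsf S^{2n}+o(\kappa^3)$ for each $n\ge1$. Approximate $z^{-1}\log(1+z)$ uniformly by polynomials, as in the usual proof of Szeg\H o's theorem. The $\nu$ integrand of $\Phi'$ is dominated by $C\nu^{-2}$. Hence $\Phi'(u^2)\to\int\mathsf f(u(x)^2)\,dx$, where
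\[
 \mathsf f(z):=\lim_{\Lambda\to\infty}\frac1{\pi(2\pi)^3}\int_{\nu_0}^\infty\!\int_{2^{-J}\le|\xi|\le2^J}\log\Bigl(1+\frac{z\chi^2}{\nu^2+\omega^2}\Bigr)d\xi\,d\nu .
\]
In case (a) the limit replaces $\omega$ by $0$. In case (b) it replaces $\chi$ by $eb|\xi|^{-\sigma}$ and averages over a period of $b$.

As $J\to\infty$ and $\nu_0\to0$, the function $\mathsf f(z)$ increases to $\beta e^{2\vartheta}z^\vartheta$. To see this, use $\int_0^\infty\log\frac{\nu^2+y^2}{\nu^2+x^2}\,d\nu=\pi(y-x)$ for $x,y\ge0$. In case (b) use also
\[
 \int_0^\infty\bigl(\sqrt{k^2+zk^{-2\sigma}}-k\bigr)k^2dk=\frac{\vartheta z^\vartheta}4\int_0^\infty\frac{\sqrt{1+y}-1}{y^{1+\vartheta}}\,dy=\frac{z^\vartheta}8\,\mathrm B\bigl(1-\vartheta,\vartheta-\tfrac12\bigr).
\]

\emph{Step 2 (lower bound).} The functional $\Phi'(V)$ is Lipschitz in $V\in L^1$, uniformly in $\Lambda$, because its derivative is bounded by $C\hbar\int_{\nu_0}^\infty\int\mathsf S^2\,dk\,d\nu\le C$. The function $\mathsf f$ is Lipschitz as well. So $\Phi'(u_\Lambda^2)\to\int\mathsf f(u^2)$ whenever $u_\Lambda\to u$ in $L^2$. Monotone convergence gives the second assertion.

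\emph{Step 3 (upper bound).} Let $u\in C_c^\infty$. For $0<\gamma\le1$ and $L\ge1$,
\begin{equation}\label{eq:schatten}
 \|u\,\mathbf 1_{|k|\le L}\|_{\mathfrak S_\gamma}^\gamma\le C_{u,\gamma}L^3 .
\end{equation}
Indeed, cover the ball by unit cubes. The corresponding operators are unitarily equivalent and have rapidly decaying singular values, and $\|\cdot\|_{\mathfrak S_\gamma}^\gamma$ is subadditive.

By \eqref{eq:crude} and \eqref{eq:schatten}, a dyadic shell $|\xi|\approx2^j\ge1/\kappa$ on its own contributes to $\Phi(u^2)$ at most
\begin{equation}\label{eq:shell}
 C\,2^{3j}(1+2^j)^{-\sigma}\ \text{ in case (a)},\qquad C\min\bigl(2^{(3-\sigma)j},2^{(2-2\sigma)j}\bigr)\ \text{ in case (b)}.
\end{equation}
The ball $|\xi|\le1/\kappa$ contributes at most $C\hbar\sup\chi\le C\kappa^{-2}$. The bounds \eqref{eq:shell} are summable over $j\in\mathbb Z$. By subadditivity, the restriction of $\chi$ therefore costs arbitrarily little for large $J$ and $\Lambda$. For fixed $J$, the inequality $\log(1+z)\le4z^{1/4}$ and \eqref{eq:schatten} with $\gamma=\frac12$ show that the range $\nu\le\nu_0$ contributes at most $C_J\nu_0^{1/2}$.
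\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By scaling,
\[
 \inf_{\|\phi\|=1}\Bigl\{\tfrac12\|\nabla\phi\|^2+\beta e^{2\vartheta}\int|\phi|^{2\vartheta}\Bigr\}=F_\vartheta(\beta e^{2\vartheta})^{2/(5-3\vartheta)}=:F .
\]
The infimum may be restricted to $0\le\phi\in C_c^\infty$. So Lemma~\ref{lem:szego} gives $\limsup\ELL(K)\le F$.

For the lower bound, write an almost minimizing density $\phi^2$ in \eqref{eq:ELL} as an average of localized densities, by means of a partition on the scale $M$. Since $\Phi$ is concave and translation invariant, we may assume that $\phi$ is supported in $B_M$, at a cost $CM^{-2}$. These functions are bounded in $H^1$, so a subsequence converges in $L^2$ and weakly in $H^1$. Lemma~\ref{lem:szego} gives $\liminf\ELL(K)\ge F-CM^{-2}$.

Thus $\ELL=(F+o(1))R^{-2}\to\infty$, and Theorem~\ref{thm:main} gives the same asymptotics for $E_0$.
\end{proof}

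\begin{proof}[Proof of Corollary~\ref{cor:any}]
Fix $\Lambda$. Monotonicity and subadditivity in $\chi^2$, \eqref{eq:crude} and dominated convergence give $\liminf_n\ELL(\hp_n)\ge\ELL(\mathbf 1_{|k|\le\Lambda})$. By the preceding proof and scaling in $m$, the right side tends to infinity with $\Lambda$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{The effective mass}\label{sec:mass}

We assume \eqref{eq:symbol} and work with $K$ in the units (b) of \eqref{eq:units}. Write $E:=\inf\sigma(K)$. The bound \eqref{eq:shell} used only the decay of $\hp$. It shows that $E\le E_*$ for a constant $E_*\ge1$ and all large $\Lambda$. In this section $o(1)$ refers to $\Lambda\to\infty$.

We use that the fiber energy $E(P)$ is continuous and even, with $E(0)=E$ \cite{Hi07,LMS07}. These facts need only the quadratic forms. The function $E(P)-\frac12P^2$ is concave. In the electric representation the fiber form at $P=0$ is real, and complex conjugation and the diamagnetic inequality give $E(-P)=E(P)\ge E(0)$.

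\subsection{The cloud}
Fix a smooth radial function $0\le\sfm_0\le1$, not identically zero, supported in $\{1\le|\xi|\le2\}$. For a small number $\xi_0$, to be fixed below, put
\[
 \sfm:=\sfm_0(\xi/\xi_0)\,\PP,\qquad\sfe:=\hbar\,\sfm\Pi .
\]
Then $\sfd_x\sfe(y)=\hbar(\sfm\chi)(y-x)$, where $(\sfm\chi)(\cdot)$ is the convolution kernel. By \eqref{eq:symbol}, for large $\Lambda$,
\begin{equation}\label{eq:kernel}
 q_*:=\hbar\tr(\sfm\chi)(0)\asymp\xi_0^{3-\sigma},\qquad|\hbar(\sfm\chi)(y)|\le\min\bigl\{q_*,\ C_{n,\xi_0}(1+\kappa|y|)^{-n}\bigr\}
\end{equation}
for every $n$. The constants implicit in $\asymp$ do not depend on $\xi_0$.

Let $T:=4(E_*+1)$. Let $0\le\psi\le1$ be smooth, equal to $1$ on $B_1$ and supported in $B_2$, and put $\psi_z:=\psi(\cdot-z)$. We measure the photon cloud near a point $z$ by
\[
 \mathsf o(y):=\min\bigl\{1,\ T|\sfe(y)|^2/q_*^2\bigr\},\qquad\cO(z):=\int\psi_z(y)^2\,\mathsf o(y)\,dy .
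\]
The function $\cO$ is bounded and Lipschitz in $z$, with absolute constants. Its derivative with respect to $\sfe$ is a bounded field supported in $B(z,2)$. The kernel $\hbar\sfm\chi$ has $L^1$ norm $O(\hbar)$, and $\omega\le1$ on the support of $\sfm$. So for fixed $z$,
\begin{equation}\label{eq:QO}
 \cQ(\cO(z))\le C_{\xi_0}\hbar^2\qquad\text{for all }x\text{ and }\Pi .
\end{equation}

\begin{lemma}[There is a cloud at the electron]\label{lem:near}
There is $\eta>0$, independent of $\xi_0$, such that for large $\Lambda$ every normalized state with $\av K\le E+1$ satisfies $\av{\cO(x)}\ge8\eta$.
\end{lemma}

\begin{proof}
Let $\tilde\sfm=\tilde\sfm_0(\xi/\xi_0)\PP$, where $\tilde\sfm_0$ is smooth, radial, compactly supported away from $0$, and equal to $1$ on the support of $\sfm_0$. Its kernel has $L^1$ norm at most $C$. Let $\tau$ be a truncation as in Section~\ref{sec:proof}, now at the level $q_*T^{-1/2}$. Then $|\tau'(\sfe)-1|\le C\mathsf o$ and $|\tau(\sfe)|^2\le4q_*^2\mathsf o/T$.

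The field $Z:=(T/q_*)\,\tilde\sfm\,\tau(\sfe)$ is bounded and divergence-free. With $f:=|\tilde\sfm|*\mathsf o$, \eqref{eq:kernel} gives
\[
 \sfd_x\cdot Z\ge T-CTf,\qquad|Z|^2\le CTf .
\]
Since $\|D\Psi\|^2\le T/2$, inequality \eqref{eq:comm} implies $\av f\ge c$.

We have $\|f\|_*\le C$, and $\sup_x\|\sfd_xf\|_*=o(1)$ by \eqref{eq:kernel}. For $r\le\frac12$ we also have $g_r*f\le Cr^{-3}\cO+o(1)$. Lemma~\ref{lem:av} therefore gives
\[
 c\le Cr^{-3}\av{\cO(x)}+C(rT)^{1/2}+o(1).
\]
The constants $c$ and $C$ do not depend on $\xi_0$. Choose $r$ small in terms of $T$.
\end{proof}

\begin{lemma}[A cloud elsewhere costs energy]\label{lem:far}
One can fix $\xi_0$ and $c_1>0$ so that the following holds. If $\av K\le E+1$ and the electron is supported at distance at least $3$ from $z$, then
\[
 \av K\ge E+c_1\bigl(\av{\cO(z)}-\tfrac12\eta\bigr)-o(1),
\]
uniformly in $z$ and in the state.
\end{lemma}

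\begin{proof}
Let $L:=\frac12\psi_z\sfm\,(\omega/\xi_0)^{1/2}$, so that $\|L\|^2\le\frac12$. Writing $\sfe$ in terms of $a$ and $a^*$ gives
\[
 \int\psi_z^2|\sfe|^2\le C\xi_0\hbar\,\dG(L^*L)+C\xi_0^4 .
\]
By \eqref{eq:kernel}, $Tq_*^{-2}\xi_0^4\le CT\xi_0^{2\sigma-2}$. Since $\sigma>1$, we can fix $\xi_0$ so small that
\begin{equation}\label{eq:Obound}
 \cO(z)\le C\hbar\,\dG(L^*L)+\tfrac12\eta .
\end{equation}
From now on constants may depend on $\xi_0$.

Put $S:=1-L^*L$. On the support of $\sfm$, $\omega$ agrees with $\tilde\omega:=\min(\max(\omega,\xi_0),2\xi_0)$. This function is $\kappa^{-1}$-Lipschitz in $k$, so $\|[\psi_z,\tilde\omega]\|\le C/\kappa$. It follows that
\[
 L^*L\omega+\omega L^*L\ge2\xi_0L^*L-o(1)\,\omega,\qquad L^*L\omega L^*L\le\xi_0L^*L .
\]
Therefore $S\omega S\le(1+o(1))\,\omega-\xi_0L^*L$.

Apply to $\Psi$ the second quantization of the isometry $h\mapsto(Sh,(1-S^2)^{1/2}h)$. This gives a normalized vector in $L^2(\R^3)\otimes\mathcal F\otimes\mathcal F$, in which the expectation of $K\otimes1$ is at least $E$. Write $(\chi A)_j(x)=a(h_{x,j})+a^*(h_{x,j})$. That expectation equals
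\[
 \frac12\sum_j\Bigl(\bigl\|\bigl(p_j+a(Sh_{x,j})+a^*(Sh_{x,j})\bigr)\Psi\bigr\|^2+\av{\|h_{x,j}\|^2-\|Sh_{x,j}\|^2}\Bigr)+\hbar\av{\dG(S\omega S)} .
\]
Now $Lh_{x,j}$ is a multiple of $\psi_z\,(\sfm\chi)(\cdot-x)\mathbf e_j$. For $|x-z|\ge3$ its norm is $O(\kappa^{-n})$ for every $n$, by \eqref{eq:kernel}. The number of photons in the support of $\sfm$ is at most $C\kappa^3H_0$. So the first sum is $\frac12\|D\Psi\|^2+o(1)$, and
\[
 E\le\av K-\xi_0\hbar\av{\dG(L^*L)}+o(1).
\]
Combine this with \eqref{eq:Obound}.
\end{proof}

\subsection{Uniqueness of the cloud}
Let $\mathsf w(y):=\min\{1,(2-|y|)_+\}$. For a large constant $M$ define
\[
 \cB_1:=\sup_z\mathsf w\Bigl(\frac{z-x}\kappa\Bigr)\cO(z),\qquad
 \cB_2:=\sup_{|z_1-z_2|\ge M}\ \min_{i=1,2}\mathsf w\Bigl(\frac{z_i-x}{8\kappa}\Bigr)\cO(z_i),
\]
and $\cB:=\max(9\eta-\cB_1,\cB_2)$. Thus $\cB$ is large if there is no cloud within a distance of order $\kappa$ from the electron, or if there are two separate clouds in that range. By \eqref{eq:QO}, each of the three functions has $\cQ\le C\kappa^{-2}$.

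\begin{lemma}\label{lem:unique}
One can fix $M$ so that the following holds for large $\Lambda$. Every normalized $\Psi$ in the spectral subspace of $K$ for $[E,E+\delta]$, with $\delta=\delta(\Lambda)$ small enough, satisfies $\av{\mathbf 1_{\cB\ge3\eta}}\le C\mathrm e^{-c\kappa}$.
\end{lemma}

\begin{proof}
We claim that every normalized state supported in $\{\cB\ge2\eta\}$ has energy at least $E+c_2$, for some $c_2>0$. We may assume that its energy is at most $E+\frac12$.

By Lemma~\ref{lem:loc}(b), at a cost $o(1)$, we can arrange that $\cB_1$ varies by at most $\eta/2$ on the support. Since $\cB_1\ge\cO(x)$, Lemma~\ref{lem:near} forces $\cB_1>7\eta$ there. Hence $\cB_2\ge2\eta$ on the support.

Next confine the electron to a ball $B(y,M/8)$, at a cost $CM^{-2}$. Take a grid of small fixed mesh in $B(y,20\kappa)$, and localize the values of $\cO$ at all grid points to within $\eta/4$. There are $O(\kappa^3)$ such points, so the cost is $O(\kappa^3\hbar^2)=o(1)$.

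Of two points at distance at least $M$, one is at distance at least $M/2$ from $y$. Since $\cB_2\ge2\eta$ and $\cO$ is Lipschitz, there is a grid point $z$ with $|z-y|\ge M/3$ such that $\cO(z)\ge\eta$ on the whole support. By Lemma~\ref{lem:far}, the original energy is at least $E+\frac12c_1\eta-CM^{-2}-o(1)$. For large $M$ this proves the claim.

Now apply \eqref{eq:IMS} and the claim with $\zeta=\exp(\theta\kappa(\cB-2\eta)_+)-1$. This function is bounded, and $\cQ(\zeta)\le C\theta^2(\zeta^2+1)$. We obtain
\[
 c_2\av{\zeta^2}\le\delta\|\zeta\|_\infty^2+C\theta^2\bigl(\av{\zeta^2}+1\bigr).
\]
For a small fixed $\theta$, and then small $\delta$, this gives $\av{\zeta^2}\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mass}}
Put $\mathsf n(z):=\mathsf w((z-x)/(4\kappa))\,(\cO(z)-4\eta)_+$. Suppose that $\cB<3\eta$. Then $\cB_1>6\eta$, so $\cO(z_0)>6\eta$ at some point with $|z_0-x|\le2\kappa$. Since $\cO$ is Lipschitz, $\int\mathsf n\ge2c_3$ for a constant $c_3>0$. Since $\cB_2<3\eta$, the function $\mathsf n$ is supported in $B(z_0,M)$, where the factor $\mathsf w$ equals $1$.

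For all $(x,\Pi)$ define
\[
 X:=x+\frac{\int(z-x)\,\mathsf n(z)\,dz}{\max\{c_3,\int\mathsf n\}} .
\]
On the open set $\{\cB<3\eta\}$, $X$ is the centre of mass of $\mathsf n$ and is locally independent of $x$. By \eqref{eq:QO}, $\cQ(X_j)\le C\hbar^2$ there. Everywhere else $\cQ(X_j)$ is bounded by a fixed power of $\kappa$. For the states of Lemma~\ref{lem:unique} it follows that
\begin{equation}\label{eq:QX}
 \av{\cQ(P\cdot X)}\le C\hbar^2|P|^2 .
\end{equation}

The function $X-x$ is invariant under joint translations of the electron and the field. So multiplication by $\mathrm e^{\pm iP\cdot X}$ shifts the total momentum by $\pm P$. Since $E(P)$ is continuous and $E(0)=E$, we can choose $\Psi$ in Lemma~\ref{lem:unique} with total momentum supported in $B(0,\delta)$. The terms linear in $P$ cancel in the mean of the energies of the two states $\mathrm e^{\pm iP\cdot X}\Psi$, and this mean equals $\av K+\av{\cQ(P\cdot X)}$. Let $\delta\to0$ and use that $E(P)$ is even. By \eqref{eq:QX},
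\[
 E(P)-E(0)\le C\kappa^{-6}|P|^2 .
\]
Returning to physical units multiplies energies by $R^{-2}$ and momenta by $R^{-1}$, so the inequality keeps its form. Finally $\kappa^6=\Lambda^{6\sigma/(5\sigma-1)}$. \qed

The same trial state with $X=x$ gives $\meff\ge m$, which is the bound $h\ge1$ used in the introduction.

\section{Remarks and extensions}\label{sec:remarks}

\subsection{The range of the exponent}
Let $\hp$ be any form factor that does not vanish almost everywhere, and let $m$ and $\alpha$ be fixed. For the family $\hp(k/\Lambda)$ and large $\Lambda$,
\[
 c\,\Lambda^{12/7}\le E_0=o(\Lambda^2).
\]
For the lower bound, restrict $\hp$ to a large ball. This lowers $\ELL$, and Theorems~\ref{thm:main} and~\ref{thm:exp}(a) apply. For the upper bound, subadditivity and \eqref{eq:crude} show that the part outside the ball adds at most $\eps\Lambda^2$ to $\ELL$, with $\eps$ as small as we like. So the exponent of Lieb and Loss is the smallest possible one, and the order given by perturbation theory is never attained.

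\subsection{The dispersion relation}
The proof of Proposition~\ref{prop:main} does not use that $\omega$ is proportional to $|k|$. It applies to every even dispersion relation that is bounded above and away from zero on annuli, with the same $\hbar_\eps$.

\subsection{The order of the mass}
This paragraph is heuristic. In the units (b) of \eqref{eq:units} the cloud has size one and involves about $\kappa^3$ squeezed modes. Dragging them adiabatically gives a mass of order $\kappa^6$, as in the Landau--Pekar theory of the polaron. This suggests that Theorem~\ref{thm:mass} is sharp, that is, $\meff/m\asymp(E_0/m)^{3/4}$ for these form factors. An upper bound of this order would seem to require the ground state energy to relative precision $\kappa^{-2}$, which Section~\ref{sec:proof} does not provide.

\end{document}
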